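\documentclass[12pt,leqno]{article}
\usepackage{amsmath,amsthm,amssymb,mathrsfs}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prp}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\E}{\mathbb E}
\newcommand{\PP}{\mathbb P}
\newcommand{\W}{\mathbb W}
\newcommand{\Pp}{\mathscr P_p}
\newcommand{\Pf}{\mathscr P^{\rm fin}}
\newcommand{\dd}{\mathrm d}
\newcommand{\ve}{\varepsilon}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\allowdisplaybreaks

\title{\bf Euclidean Distortion of Finite Subsets of Wasserstein Spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Let $1<p<2$ and let $\Pp$ be the $p$-Wasserstein space over $\R^d$. We prove that every $n$-point subset of $\Pp$ embeds into Hilbert space with distortion $O_{p,d}((\log n)^{1/p})$. For $d\ge3$ this matches the lower bound given by the snowflake theorem of Andoni, Naor and Neiman, whereas the previous upper bound was Bourgain's $O(\log n)$. The main step is an entropy estimate for the displacement of reversible Markov processes on $\Pp$, obtained by interpolation on the $L^p$-tangent space. Optimal random partitions and a Lipschitz extension theorem are derived as well.
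\end{abstract}

\section{Introduction}

To embed a finite family of probability measures into Hilbert space, we run reversible Markov processes on the family and estimate how far they can travel with a given amount of entropy. This determines the worst Euclidean distortion of $n$ points in the $p$-Wasserstein space over $\R^d$, for all $1<p<2$ and $d\ge3$.

We write $\Pp$ for the set of probability measures on $\R^d$ with finite $p$-th moment, equipped with the distance
$$\W_p(\mu,\nu):=\inf_{\gamma}\bigg(\int_{\R^d\times\R^d}|\xi-\eta|^p\,\gamma(\dd\xi,\dd\eta)\bigg)^{\frac1p},$$
where $\gamma$ runs over the couplings of $\mu$ and $\nu$. The Euclidean distortion $c_2(V)$ of a finite metric space $(V,\rho)$ is the least $D$ for which some map $\Xi:V\to\ell^2$ satisfies
$$\rho(y,y')\le\|\Xi(y)-\Xi(y')\|\le D\rho(y,y'),\qquad y,y'\in V.$$
For a metric space $X$, let $c_2^n(X)$ be the supremum of $c_2(V)$ over the subsets $V\subset X$ with at most $n$ points. Our aim is to find the order of $c_2^n(\Pp)$. We begin with what is known.

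First, Bourgain \cite{Bou} proved that $c_2^n(X)=O(\log n)$ for every $X$, and expander graphs show that this is optimal \cite{LLR}. In the terminology of Naor and Ren \cite{NR}, $X$ has \emph{nontrivial Euclidean distortion growth} if $c_2^n(X)=o(\log n)$. For $1\le p\le2$, Chang, Naor and Ren \cite{CNR} proved $c_2^n(L^p)=O(\sqrt{\log n})$, improving \cite{ALN}; this is sharp for $p=1$. For $p>2$, the bound $O(p^3\sqrt{\log n}\log\log n)$ is due to \cite{NR}. These results cover $\Pp$ when $d=1$, since it is then isometric to a subset of $L^p$.

Next, the situation is different when $d\ge3$. Andoni, Naor and Neiman \cite{ANN} showed that for every finite metric space $(V,\rho)$, the snowflake $(V,\rho^{1/p})$ embeds almost isometrically into $\Pp$. Applied to expanders, this gives the first inequality in
\begin{equation}\label{GAP}
c(\log n)^{\frac1p}\le c_2^n(\Pp)\le C\log n .
\end{equation}
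Whether the lower bound is sharp has remained open. To our knowledge, no bound $o(\log n)$ was available for any $p\in(1,2)$. The method of \cite{CNR} starts from a quasisymmetric embedding into Hilbert space, and by \cite{ANN} the space $\Pp$ has no such embedding. See \cite{LM} for recent work on embedding large subsets of Wasserstein spaces into Banach spaces.

Finally, Markov chains have been used to study these spaces through Ball's notion of Markov type \cite{Ball,NPSS}; see \cite{ANN,Zol} for the Markov type $p$ of $\Pp$. Markov type $p$ controls the $p$-th powers of step lengths, while embeddings into Hilbert space require their squares (see Remark 3.1). For subsets of $L^p$, the passage from $p$ to $2$ is provided by the extension theorem of Marcus and Pisier \cite{MP}, at the cost of a factor $(\log n)^{1/p-1/2}$. Lee and Naor \cite{LN} used their work to extend Banach-valued Lipschitz maps from $n$-point subsets of $L^p$ with loss $O_p((\log n)^{1/p})$. Both arguments rely on the linear structure of $L^p$.

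\medskip

In this paper we close the gap in \eqref{GAP}. Theorem \ref{MAIN} gives
\begin{equation}\label{RES}
c_2^n(\Pp)\asymp_{p,d}(\log n)^{\frac1p},\qquad 1<p<2,\ d\ge3,
\end{equation}
and the upper bound holds for all $d\ge1$. It also gives the optimal order $(\log n)^{1/p}$ for separating random partitions in the sense of Bartal \cite{Bar}, and it extends the theorem of Lee and Naor from $L^p$ to $\Pp$. The new ingredient is Theorem \ref{DIS}. In its simplest form, it says that a stationary reversible Markov process $Y_t$ on $n$ points of $\Pp$, with Dirichlet form $\frac12\sum w(y,y')|u(y)-u(y')|^2$, satisfies
\begin{equation}\label{SIM}
\E\,\W_p(Y_0,Y_t)^p\le C\Big(t\sum_{y,y'}w(y,y')\W_p(y,y')^2\Big)^{\frac p2}(\log n)^{1-\frac p2}.
\end{equation}

Our tangent-space notation follows the approach of Ren and Wang \cite{RW} to stochastic analysis on $\mathscr P_2$. They view this space as the image of one linear tangent space $T_{\mu_0}$ under the Lipschitz map $\Psi(h)=\mu_0\circ h^{-1}$. The chain rule for $\Psi$ then turns linear facts on $T_{\mu_0}$ into inequalities for a Dirichlet form on $\mathscr P_2$. Their linear fact is the Gaussian log-Sobolev inequality; ours is that $L^p$ interpolates between $L^1$ and $L^2$. The Gaussian measure is not used here, because the reference measure and the Dirichlet form are prescribed by a minimax argument. A lift of the whole process to $T_{\mu_0}$ may have entropy much larger than $\log n$. We therefore lift each jump separately, split it into an $L^1$ part and an $L^2$ part at every spatial scale, and pair both parts with the mean current of the process conditioned on its endpoints.

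Several ideas are borrowed. The treatment of the $L^1$ part is an entropy form of the Carne--Varopoulos bound \cite{Car,Var}, as in \cite{EK,BDKY}. The treatment of the $L^2$ part is a weighted analytic counterpart of the forward-backward martingale method \cite{LZ,NPSS}. Random walks were combined with duality to bound average distortion in \cite{Nao}. Gluing scales through volume ratios follows the measured descent of \cite{KLMN}.

\medskip

Section 2 contains the interpolation on the tangent space and a decomposition of Kantorovich potentials. Section 3 proves the displacement estimate. In Section 4 we use it to build probability kernels that are Lipschitz in the Hellinger distance. Section 5 deduces the embedding, partition and extension theorems.

\section{Test functions on the Wasserstein space}

Throughout, $1<p<2$ and $d\ge1$. The letters $C,c,C_0,c_0$ denote positive constants depending only on $p$ and $d$; the values of $C$ and $c$ may change from line to line. We write $\mu(f)=\int f\,\dd\mu$, and $\Pf$ for the set of finitely supported probability measures on $\R^d$.

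Let $\mathscr Q$ be the family of dyadic cubes in $\R^d$. For $Q\in\mathscr Q$, denote by $\ell_Q$ its side length, by $\xi_Q$ its centre, and by $kQ$ the concentric closed cube of side length $k\ell_Q$.

\subsection{Interpolation on the tangent space}

Fix an absolutely continuous $\mu_0\in\Pp$. As in \cite{RW}, but with exponent $p$, set
$$T_{\mu_0}:=L^p(\R^d\to\R^d,\mu_0),\qquad \Psi(h):=\mu_0\circ h^{-1}.$$
Let $\mu,\mu'\in\Pf$. Since $\mu_0$ has no atoms, an optimal coupling is realized by finitely valued maps $h,h'\in T_{\mu_0}$:
\begin{equation}\label{LIFT}
\Psi(h)=\mu,\qquad\Psi(h')=\mu',\qquad\mu_0(|h'-h|^p)=\W_p(\mu,\mu')^p.
\end{equation}
Put $\phi:=h'-h$ and $h_\theta:=h+\theta\phi$. The chain rule along $\Psi(h_\theta)$ reads
\begin{equation}\label{CH}
\mu'(f)-\mu(f)=\int_0^1\mu_0\big(\nabla f(h_\theta)\cdot\phi\big)\,\dd\theta,\qquad f\in C^1(\R^d).
\end{equation}

We localize this formula in a cube $Q$. The function $\vartheta_Q:=(1-{\rm dist}(\cdot,4Q)/\ell_Q)^+$ is $\ell_Q^{-1}$-Lipschitz, equals $1$ on $4Q$ and vanishes outside $6Q$. For $\sigma\ge0$, define
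\begin{align*}
&M_Q(\mu):=\mu(\vartheta_Q^2)\le\mu(6Q),\qquad B_Q:=\int_0^1\mu_0\Big(1_{2Q}(h_\theta)\frac{|\phi|}{\ell_Q}\Big)\dd\theta,\\
&R_Q(\sigma):=\int_0^1\mu_0\bigg(1_{8Q}(h_\theta)\min\Big\{\frac{|\phi|^2}{\ell_Q^2},\frac{\sigma|\phi|}{\ell_Q}\Big\}\bigg)\dd\theta .
\end{align*}

\begin{prp}\label{INT}
Let $\mu,\mu',h,h'$ be as in \eqref{LIFT}.
\begin{enumerate}
\item[$(1)$] For $Q\in\mathscr Q$, $0\le\tau\le\sigma\le1$ and $\ve\in(0,1]$,
$$\big(B_Q+|M_Q(\mu')-M_Q(\mu)|\big)\tau\le\ve\min\{M_Q(\mu),M_Q(\mu')\}\tau^2+\frac4\ve R_Q(\sigma).$$
\item[$(2)$] For $\sigma\ge0$, we have $\sum_{Q\in\mathscr Q}\ell_Q^pR_Q(\sigma)\le C\sigma^{2-p}\,\W_p(\mu,\mu')^p$.
\end{enumerate}
\end{prp}

\begin{proof}
(1) We argue pointwise on $(\R^d,\mu_0)$. Write
\begin{align*}
&u:=|\phi|/\ell_Q,\qquad a:=\min\{\vartheta_Q(h),\vartheta_Q(h')\},\qquad b:=\int_0^11_{8Q}(h_\theta)\,\dd\theta,\\
&I:=u\int_0^11_{2Q}(h_\theta)\,\dd\theta+|\vartheta_Q^2(h')-\vartheta_Q^2(h)|.
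\end{align*}
Since $\mu_0(a^2)\le\min\{M_Q(\mu),M_Q(\mu')\}$, it is enough to show
\begin{equation}\label{PT}
I\tau\le\ve a^2\tau^2+4\ve^{-1}b\min\{u^2,\sigma u\}.
\end{equation}
Suppose $u>\sigma$. The function $\vartheta_Q^2$ is $2\ell_Q^{-1}$-Lipschitz and vanishes outside $6Q$, so $I\le3ub$. Then $I\tau\le3b\sigma u$, which gives \eqref{PT}.

Suppose $u\le\sigma$, so that the segment $[h,h']$ has length at most $\ell_Q$. If it misses $6Q$, then $I=0$. Otherwise it lies in $8Q$, so $b=1$. If it meets $2Q$, then it lies in $4Q$, so $a=1$. Also $|\vartheta_Q^2(h')-\vartheta_Q^2(h)|\le2au+u^2$. Hence $I\le3au+u^2$, and
$$I\tau\le\ve a^2\tau^2+\Big(\frac9{4\ve}+1\Big)u^2 .$$
This again gives \eqref{PT}.

(2) A point belongs to at most $9^d$ cubes $8Q$ of a given size. For $v,\sigma>0$, splitting the sum at $2^k=v/\sigma$ gives
$$\sum_{k\in\Z}2^{kp}\min\{4^{-k}v^2,2^{-k}\sigma v\}\le\sum_{2^k\le v/\sigma}2^{k(p-1)}\sigma v+\sum_{2^k>v/\sigma}2^{k(p-2)}v^2\le C\sigma^{2-p}v^p,$$
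because $1<p<2$. Take $v=|\phi|$ and integrate with respect to $\mu_0$.
\end{proof}

\subsection{Decomposition of Kantorovich potentials}

We next show that $\W_p$ is detected by functions whose gradients expand, with bounded coefficients, in one fixed family of vector fields. Let $j=(k,i,\iota)$ range over $\Z^d\times\{1,\dots,d\}\times\{0,1\}$, and let ${\bf e}_1,\dots,{\bf e}_d$ be the standard basis of $\R^d$. Set
$$e_{Q,j}(\xi):=1_{2Q}(\xi)\cos\Big(\frac{\pi k\cdot(\xi-\xi_Q)}{\ell_Q}-\frac{\pi\iota}2\Big){\bf e}_i .$$
These fields form the real Fourier system of $2Q$, and $|e_{Q,j}|\le1_{2Q}$.

\begin{prp}\label{DEC}
There are numbers $q_j>0$ with $\sum_jq_j<\infty$, depending only on $p$ and $d$, with the following property. For any $\mu,\nu\in\Pf$ and $\ve_0>0$, there exist $f\in C^\infty(\R^d)$ and coefficients $c_{Q,j}\in[-1,1]$ such that:
\begin{enumerate}
\item[$(1)$] We have
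$$\nabla f=\sum_{Q,j}q_j\ell_Q^{p-1}c_{Q,j}e_{Q,j},$$
and the cubes $6Q$ for which some $c_{Q,j}$ is nonzero form a locally finite family.
\item[$(2)$] For all $\mu',\nu'\in\Pf$,
\begin{align*}
\nu'(f)-\mu'(f)\ge{}&\W_p(\mu,\nu)^p-\ve_0+c_0\sum_{Q,j}q_j\ell_Q^pc_{Q,j}^2\big(M_Q(\mu')+M_Q(\nu')\big)\\
&-C\big(\W_p(\mu,\mu')^p+\W_p(\nu,\nu')^p\big).
\end{align*}
\end{enumerate}
\end{prp}

\begin{proof}
(a) \emph{A local length scale.} Let $A$ and $B$ be the supports of $\mu$ and $\nu$. By Kantorovich duality \cite{Vil}, after adding $\ve_0$ to one potential, there are $\psi:A\to\R$ and $\varphi:B\to\R$ such that
\begin{equation}\label{KD}
\nu(\varphi)-\mu(\psi)=\W_p(\mu,\nu)^p-\ve_0,\qquad\varphi(b)-\psi(a)\le|a-b|^p-\ve_0
\end{equation}
for $a\in A$ and $b\in B$. Define
$$\lambda(\xi):=\min_{a\in A,\,b\in B}\max\Big\{|\xi-a|,\ |\xi-b|,\ \big((\psi(a)-\varphi(b))^+\big)^{\frac1p}\Big\}.$$
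This function is $1$-Lipschitz, and it is strictly positive by \eqref{KD}. Let $(a_\xi,b_\xi)$ attain the minimum and put $v_0(\xi):=\psi(a_\xi)$. Then
\begin{equation}\label{MIN}
|\xi-a_\xi|\le\lambda(\xi),\qquad|\xi-b_\xi|\le\lambda(\xi),\qquad\varphi(b_\xi)\ge v_0(\xi)-\lambda(\xi)^p.
\end{equation}
By \eqref{KD}, $v_0(\eta)\ge\varphi(b_\xi)-|a_\eta-b_\xi|^p$. Combining this with \eqref{MIN}, and exchanging $\xi$ and $\eta$, we get
\begin{equation}\label{V0}
|v_0(\xi)-v_0(\eta)|\le2\big(\lambda(\xi)+\lambda(\eta)+|\xi-\eta|\big)^p.
\end{equation}

Let $U_\xi$ be the open ball with centre $\xi$ and radius $\lambda(\xi)$. If $a\in A\cap U_\xi$ and $b\in B\cap U_\xi$, then $\psi(a)-\varphi(b)\ge\lambda(\xi)^p$ by the definition of $\lambda$. Thus the closed interval of real numbers $v$ satisfying
\begin{equation}\label{SAND}
\max_{B\cap U_\xi}\varphi+\tfrac12\lambda(\xi)^p\le v\le\min_{A\cap U_\xi}\psi-\tfrac12\lambda(\xi)^p
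\end{equation}
is nonempty, with the conventions $\max\emptyset=-\infty$ and $\min\emptyset=\infty$. By \eqref{KD} and \eqref{MIN},
$$\max_{B\cap U_\xi}\varphi\le v_0(\xi)+4\lambda(\xi)^p,\qquad\min_{A\cap U_\xi}\psi\ge v_0(\xi)-5\lambda(\xi)^p.$$
So we can choose $v=v(\xi)$ satisfying \eqref{SAND} and
\begin{equation}\label{V1}
|v(\xi)-v_0(\xi)|\le6\lambda(\xi)^p.
\end{equation}

(b) \emph{A Whitney partition.} Call $Q\in\mathscr Q$ active if $6\sqrt d\,\ell_Q\le\lambda(\xi_Q)\le24\sqrt d\,\ell_Q$. Every $\xi$ lies in an active cube, namely the dyadic cube containing it with $9\sqrt d\,\ell_Q\le\lambda(\xi)<18\sqrt d\,\ell_Q$. If $Q$ is active and $\xi\in6Q$, then
\begin{equation}\label{ACT}
|\xi-\xi_Q|\le\tfrac12\lambda(\xi_Q),\qquad3\sqrt d\,\ell_Q\le\lambda(\xi)\le27\sqrt d\,\ell_Q.
\end{equation}
Hence the cubes $6Q$, with $Q$ active, form a locally finite family with overlap at most $4\cdot7^d$, and
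\begin{equation}\label{OV}
\sum_{Q\ {\rm active}}\ell_Q^p1_{6Q}\le C\lambda^p.
\end{equation}
Let $\zeta_Q$ be translated and rescaled copies of one smooth function, with $0\le\zeta_Q\le1$, $\zeta_Q=1$ on $Q$, and support in the interior of $2Q$. For active $Q$ put $\chi_Q:=\zeta_Q/\sum_{Q'\,{\rm active}}\zeta_{Q'}$. By \eqref{ACT}, these functions form a partition of unity with $|\nabla^k\chi_Q|\le C\ell_Q^{-k}$ for $0\le k\le d+2$. Define
$$f:=\sum_{Q\ {\rm active}}v(\xi_Q)\chi_Q.$$
For $k\ge1$ we have $\nabla^kf(\xi)=\sum_Q(v(\xi_Q)-v_0(\xi))\nabla^k\chi_Q(\xi)$. So \eqref{V0}, \eqref{V1} and \eqref{ACT} yield
\begin{equation}\label{DER}
|\nabla^kf|\le C\lambda^{p-k},\qquad1\le k\le d+2.
\end{equation}

Consequently, for active $Q$, the field $\chi_Q\nabla f$ is supported in the interior of $2Q$, and its derivatives of order $k\le d+1$ are bounded by $C\ell_Q^{p-1-k}$. Its Fourier coefficient on $2Q$ at frequency $k\in\Z^d$ is therefore at most $C\ell_Q^{p-1}(1+|k|)^{-d-1}$. Take $q_j:=C(1+|k|)^{-d-1}$ for $j=(k,i,\iota)$, and $c_{Q,j}:=0$ for inactive $Q$. Summing the Fourier series over $Q$ proves (1).

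(c) \emph{The lower bound.} If $\chi_Q(\xi)\ne0$, then $\xi\in U_{\xi_Q}$ and $\lambda(\xi_Q)\ge\frac23\lambda(\xi)$. Hence \eqref{SAND} gives $f\le\psi-\lambda^p/5$ on $A$ and $f\ge\varphi+\lambda^p/5$ on $B$. By \eqref{KD},
\begin{equation}\label{LOW}
\nu(f)-\mu(f)\ge\W_p(\mu,\nu)^p-\ve_0+\tfrac15(\mu+\nu)(\lambda^p).
\end{equation}
By \eqref{DER} and Young's inequality,
$$|f(\eta)-f(\xi)|\le C\big(\lambda(\xi)+|\xi-\eta|\big)^{p-1}|\xi-\eta|\le\tfrac1{10}\lambda(\xi)^p+C|\xi-\eta|^p.$$
Moreover, $\lambda(\eta)^p\le2\lambda(\xi)^p+2|\xi-\eta|^p$. Integrate these inequalities against optimal couplings of $(\mu,\mu')$ and of $(\nu,\nu')$. Then \eqref{LOW} becomes
\begin{align*}
\nu'(f)-\mu'(f)\ge{}&\W_p(\mu,\nu)^p-\ve_0+\tfrac1{20}(\mu'+\nu')(\lambda^p)\\
&-C\big(\W_p(\mu,\mu')^p+\W_p(\nu,\nu')^p\big).
\end{align*}
Together with \eqref{OV} and $\sum_jq_j<\infty$, this proves (2).
\end{proof}

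\noindent{\bf Remark 2.1.} The individual fields $e_{Q,j}$ are not gradients, so their integrals along a path are not determined by its endpoints. In Section 3 all of them are paired with the same current, and the sum in Proposition \ref{DEC}(1) then recovers the increment of $f$.

\section{Reversible processes on the Wasserstein space}

We first prove two estimates for a general finite Markov process, and then apply them to processes on $\Pp$.

\subsection{Entropy and weighted energy}

Let $V$ be a finite set, $\pi$ a strictly positive probability measure on $V$, and $w:V\times V\to[0,\infty)$ a symmetric function. Consider the generator
$$Lu(y):=\frac1{\pi(y)}\sum_{y'\in V}w(y,y')\big(u(y')-u(y)\big),$$
its semigroup $P_s$, and the associated stationary reversible process $(Y_s)_{s\ge0}$. For $u:V\to\R$, define three functions of the pair $(y,y')$:
$$\delta u:=u(y')-u(y),\qquad\overline u:=\tfrac12\big(u(y)+u(y')\big),\qquad u^\wedge:=\min\{u(y),u(y')\}.$$
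For a function $\alpha$ on $V\times V$, write
$$\la\alpha\ra:=\frac12\sum_{y,y'}w(y,y')\alpha(y,y').$$
Then $\pi(aLb)=-\la\delta a\,\delta b\ra$ and $\delta(ab)=\overline a\,\delta b+\overline b\,\delta a$. These two identities imply
\begin{equation}\label{GR}
\pi\big(F(bLa-aLb)\big)=\big\la\delta F\,(\overline a\,\delta b-\overline b\,\delta a)\big\ra,\qquad F,a,b:V\to\R.
\end{equation}

Let $N\subset V$ and let $m:V\to N$ be any map. Put $Z_s:=m(Y_s)$ and
$$g_z(s):=P_s1_{\{m=z\}},\qquad z\in N.$$
Then $\sum_zg_z(s)=1$, and by reversibility
$$g_z(s)(y)=\PP(Z_s=z\,|\,Y_0=y)=\PP(Z_0=z\,|\,Y_s=y).$$
Thus the conditional entropy of $Z_0$ given $Y_s$ is
$$H(s):=-\sum_{z\in N}\pi\big(g_z(s)\log g_z(s)\big).$$
Fix $t>0$. For $s\in[0,t]$ and $z,x\in N$, define the following functions on $V\times V$:
\begin{align*}
J_{z,x}(s)&:=\overline{g_z(s)}\,\delta g_x(t-s)-\overline{g_x(t-s)}\,\delta g_z(s),\\
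\sigma(s)&:=\frac14\sum_{z\in N}\big(|\delta g_z(s)|+|\delta g_z(t-s)|\big).
\end{align*}
Note that $0\le\sigma(s)\le1$ and $\sigma(s)=\sigma(t-s)$. The first assertion below identifies $J_{z,x}$ as the mean current on the event $\{Z_0=z,Z_t=x\}$.

\begin{lem}\label{ENT}
\begin{enumerate}
\item[$(1)$] For any functions $F^{z,x}:V\to\R$ indexed by $z,x\in N$,
$$\E\big[F^{Z_0,Z_t}(Y_t)-F^{Z_0,Z_t}(Y_0)\big]=\sum_{z,x}\int_0^t\big\la\delta F^{z,x}\,J_{z,x}(s)\big\ra\,\dd s.$$
\item[$(2)$] We have
$$\int_0^t\la\sigma(s)^2\ra\,\dd s\le\int_0^t\Big\la\sum_z\big|\delta\sqrt{g_z(s)}\big|^2\Big\ra\,\dd s\le\frac14H(t).$$
\end{enumerate}
\end{lem}

\begin{proof}
(1) By the Markov property,
$$\E\big[F(Y_s)1_{\{Z_0=z,Z_t=x\}}\big]=\pi\big(Fg_z(s)g_x(t-s)\big).$$
By \eqref{GR}, the derivative of this expression in $s$ is $\la\delta F\,J_{z,x}(s)\ra$. Take $F=F^{z,x}$, integrate, and sum over $z$ and $x$.

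(2) The Cauchy--Schwarz inequality gives $(\sum_z|\delta g_z|)^2\le4\sum_z|\delta\sqrt{g_z}|^2$, which proves the first inequality. For $s>0$, the function $g_z(s)$ is either positive or identically zero on each communicating class. Working on the classes where it is positive, we obtain
$$H'(s)=\sum_z\big\la\delta g_z(s)\,\delta\log g_z(s)\big\ra\ge4\sum_z\Big\la\big|\delta\sqrt{g_z(s)}\big|^2\Big\ra.$$
Since $H$ is continuous and $H(0)=0$, the second inequality follows.
\end{proof}

For $c:N\times N\to[-1,1]$, let $c^*(z,x):=c(x,z)$ and
$$A_c(s):=\sum_{z,x}c(z,x)\,\overline{g_z(s)}\,\delta g_x(t-s).$$
Then
\begin{equation}\label{JA}
\sum_{z,x}c(z,x)J_{z,x}(s)=A_c(s)-A_{c^*}(t-s).
\end{equation}
The next result bounds $A_c$ both pointwise and in weighted $L^2$, with constants independent of $N$.

\begin{prp}\label{EN}
For every $c:N\times N\to[-1,1]$ there are functions $\tau(s)$ on $V\times V$, continuous in $s\in[0,t]$, such that
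$$0\le\tau(s)\le\sigma(s),\qquad|A_c(s)|\le12\tau(s),$$
and such that for every $M:V\to[0,\infty)$,
\begin{equation}\label{CAC}
\int_0^t\la M^\wedge\tau(s)^2\ra\,\dd s\le\E\big[c(Z_0,Z_t)^2M(Y_t)\big]+14\int_0^t\big\la|\delta M|\,\tau(s)\big\ra\,\dd s.
\end{equation}
\end{prp}

\begin{proof}
(a) We suppress the variable $s$. Define
$$u_z:=\sum_xc(z,x)g_x(t-s),\qquad E:=\sum_zg_zu_z^2,$$
and
$$\Gamma:=\sum_z\overline{g_z}\,|\delta u_z|^2,\qquad G:=\sum_z\overline{g_z}\,\delta(u_z^2).$$
Then $|u_z|\le1$, $0\le E\le1$ and $\partial_su_z=-Lu_z$. Since $A_c=\sum_z\overline{g_z}\,\delta u_z$ and $\sum_z\overline{g_z}=1$, we have
\begin{equation}\label{GG}
|A_c|\le\sqrt\Gamma,\qquad|G|\le2\sqrt\Gamma,\qquad\sqrt\Gamma\le\sum_x|\delta g_x(t-s)|.
\end{equation}
The product rule gives
\begin{equation}\label{DE}
\delta E=G+\sum_z\overline{u_z^2}\,\delta g_z.
\end{equation}
Set $\tau:=\frac1{12}(\sqrt\Gamma+|\delta E|)$. By \eqref{GG} and \eqref{DE}, we have $|A_c|\le12\tau$ and
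$$12\tau\le3\sqrt\Gamma+\sum_z|\delta g_z|\le12\sigma.$$

(b) Differentiating $E$, we find
$$\partial_sE=\sum_z\big(u_z^2Lg_z-g_zL(u_z^2)\big)+\sum_zg_z\big(L(u_z^2)-2u_zLu_z\big).$$
We integrate this against $\Theta\pi$, where $\Theta\ge0$ is a function on $V$. By \eqref{GR} and \eqref{DE}, the first sum contributes $\la\delta\Theta\,(2G-\delta E)\ra$. The second contributes
$$\sum_{y,y'}w(y,y')\Theta(y)\sum_zg_z(y)|\delta u_z(y,y')|^2\ge2\la\Theta^\wedge\Gamma\ra.$$
Hence
\begin{equation}\label{TH}
\pi(\Theta\,\partial_sE)\ge\big\la2\Theta^\wedge\Gamma+\delta\Theta\,(2G-\delta E)\big\ra.
\end{equation}

Choose $\Theta:=M(1-E/10)$. Then $\Theta^\wedge\ge\frac9{10}M^\wedge$ and
$$\delta\Theta=(1-\overline E/10)\,\delta M-\tfrac1{10}\overline M\,\delta E.$$
Since $\overline M=M^\wedge+\frac12|\delta M|$ and $|\delta E|\le1$, it follows that
$$\big|\delta\Theta+\tfrac1{10}M^\wedge\delta E\big|\le2|\delta M|.$$
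By \eqref{GG}, we also have
$$|2G-\delta E|\le48\tau,\qquad-\delta E\,(2G-\delta E)\ge\tfrac12|\delta E|^2-8\Gamma.$$
Inserting these bounds into \eqref{TH} yields
$$\frac{\dd}{\dd s}\,\pi\Big(M\big(E-\tfrac1{20}E^2\big)\Big)\ge\Big\la M^\wedge\big(\Gamma+\tfrac1{20}|\delta E|^2\big)-96|\delta M|\,\tau\Big\ra.$$
By the Cauchy--Schwarz inequality, $144\tau^2\le21(\Gamma+\frac1{20}|\delta E|^2)$. Finally, $0\le E-E^2/20\le E$, and at $s=t$ we have
$$\pi(ME)=\E\big[c(Z_0,Z_t)^2M(Y_t)\big].$$
Integrating over $[0,t]$ and multiplying by $21/144$ proves \eqref{CAC}.
\end{proof}

\subsection{Displacement on $\Pp$}

We now attach a measure $\mu_y\in\Pf$ to each $y\in V$ and write
$$\rho(y,y'):=\W_p(\mu_y,\mu_{y'}).$$

\begin{thm}\label{DIS}
For all $(V,\pi,w,N,m)$ as above and all $t>0$,
\begin{equation}\label{DISP}
\E\,\rho(Z_0,Z_t)^p\le C\,\E\,\rho(Y_0,Z_0)^p+C\big(t\la\rho^2\ra\big)^{\frac p2}H(t)^{1-\frac p2}.
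\end{equation}
\end{thm}

\begin{proof}
(a) Fix $\ve_0>0$. For $z,x\in N$, let $f^{z,x}$ and $c_{Q,j}(z,x)$ be given by Proposition \ref{DEC} for the pair $(\mu_z,\mu_x)$. Write $F^{z,x}(y):=\mu_y(f^{z,x})$ and $M_Q(y):=M_Q(\mu_y)$, and set
\begin{align*}
I&:=\E\big[F^{Z_0,Z_t}(Y_t)-F^{Z_0,Z_t}(Y_0)\big],\\
S&:=\sum_{Q,j}q_j\ell_Q^p\,\E\Big[c_{Q,j}(Z_0,Z_t)^2\big(M_Q(Y_0)+M_Q(Y_t)\big)\Big].
\end{align*}
Only finitely many cubes contribute to $S$, so $S<\infty$. Apply Proposition \ref{DEC}(2) with $\mu'=\mu_{Y_0}$ and $\nu'=\mu_{Y_t}$. By stationarity,
\begin{equation}\label{I1}
I\ge\E\,\rho(Z_0,Z_t)^p-\ve_0+c_0S-C\,\E\,\rho(Y_0,Z_0)^p.
\end{equation}

(b) For every pair $(y,y')$, lift $(\mu_y,\mu_{y'})$ to $T_{\mu_0}$ as in \eqref{LIFT}. Then $B_Q$, $R_Q(\sigma(s))$ and
$$\beta_{Q,j}:=\frac1{\ell_Q}\int_0^1\mu_0\big(e_{Q,j}(h_\theta)\cdot\phi\big)\,\dd\theta$$
become functions on $V\times V$. They do not depend on $(z,x)$, and $|\beta_{Q,j}|\le B_Q$. By \eqref{CH} and Proposition \ref{DEC}(1),
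$$\delta F^{z,x}=\sum_{Q,j}q_j\ell_Q^p\,c_{Q,j}(z,x)\beta_{Q,j}.$$
This series converges absolutely, since all the segments lie in one compact set. Lemma \ref{ENT}(1) and \eqref{JA} now give
\begin{equation}\label{I2}
I\le\sum_{Q,j}q_j\ell_Q^p\int_0^t\Big\la B_Q\big(|A_{c_{Q,j}}(s)|+|A_{c_{Q,j}^*}(s)|\big)\Big\ra\,\dd s.
\end{equation}

(c) Fix $Q$ and $c:N\times N\to[-1,1]$. Let $\tau$ be given by Proposition \ref{EN}, and put
$$\mathcal R_Q:=\int_0^t\big\la R_Q(\sigma(s))\big\ra\,\dd s.$$
Proposition \ref{INT}(1) with $\ve=1/28$ gives
$$14|\delta M_Q|\,\tau\le\tfrac12M_Q^\wedge\tau^2+CR_Q(\sigma).$$
Using this in \eqref{CAC}, we obtain
$$\int_0^t\la M_Q^\wedge\tau^2\ra\,\dd s\le2\,\E\big[c(Z_0,Z_t)^2M_Q(Y_t)\big]+C\mathcal R_Q.$$
A second application of Proposition \ref{INT}(1), with any $\ve\in(0,1]$, yields
$$\int_0^t\big\la B_Q|A_c|\big\ra\,\dd s\le12\int_0^t\la B_Q\tau\ra\,\dd s\le24\ve\,\E\big[c(Z_0,Z_t)^2M_Q(Y_t)\big]+\frac C\ve\mathcal R_Q.$$
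By reversibility,
$$\E\big[c^*(Z_0,Z_t)^2M_Q(Y_t)\big]=\E\big[c(Z_0,Z_t)^2M_Q(Y_0)\big].$$
Therefore \eqref{I2} and Proposition \ref{INT}(2) imply
$$I\le24\ve S+\frac C\ve\sum_Q\ell_Q^p\mathcal R_Q\le24\ve S+\frac C\ve\int_0^t\big\la\rho^p\sigma(s)^{2-p}\big\ra\,\dd s.$$
By H\"older's inequality and Lemma \ref{ENT}(2), the last integral is at most $(t\la\rho^2\ra)^{p/2}H(t)^{1-p/2}$. Choose $\ve=\min\{1,c_0/24\}$, compare with \eqref{I1}, and let $\ve_0\downarrow0$.
\end{proof}

\noindent{\bf Remark 3.1.} (1) If $N=V$ and $m$ is the identity, then $H(t)\le\log|V|$ and we recover \eqref{SIM}. The restriction to finitely supported measures is removed by approximation.

(2) Markov type $p$ bounds $\E\,\rho(Y_0,Y_t)^p$ by $Ct\la\rho^p\ra$. This cannot replace \eqref{DISP} in the next section, where only $\la\rho^2\ra$ is controlled. Indeed, divide every edge into $k$ equal geodesic pieces, each with $k$ times the original conductance. Then $\la\rho^2\ra$ is unchanged, while $\la\rho^p\ra$ is multiplied by $k^{2-p}$.

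\section{Lipschitz kernels at one scale}

From now on, $V$ indexes finitely many distinct measures in $\Pf$, so that $\rho$ is a metric. We write $B(y,r)$ for the closed ball in $(V,\rho)$. A kernel from $V$ to $N$ is a family $\kappa=(\kappa_y)_{y\in V}$ of probability measures on $N$. Each $\sqrt{\kappa_y}$ is then a unit vector of $\ell^2(N)$.

\begin{thm}\label{KER}
There is a constant $C_0\ge1$ with the following property. Let $r>0$, $K\ge1$, and let $\emptyset\ne N\subset V$ satisfy
\begin{equation}\label{GRO}
\log|N\cap B(z,ur)|\le Ku,\qquad z\in N,\ u\ge1.
\end{equation}
Then there exists a kernel $\kappa$ from $V$ to $N$ such that
\begin{align}
&\big\|\sqrt{\kappa_y}-\sqrt{\kappa_{y'}}\big\|\le C_0K^{\frac1p}\,\frac{\rho(y,y')}r,&&y,y'\in V,\label{K1}\\
&\sum_{z\in N}\kappa_y(z)\rho(y,z)\le C_0r,&&y\in V,\ \rho(y,N)\le r.\label{K2}
\end{align}
\end{thm}

\begin{proof}
(a) Let $V_r:=\{y:\rho(y,N)\le r\}$. On the compact convex set of kernels, consider the functions
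$$G_{y,y'}(\kappa):=\frac{r^2\|\sqrt{\kappa_y}-\sqrt{\kappa_{y'}}\|^2}{K^{2/p}\rho(y,y')^2},\qquad G_y(\kappa):=\frac1r\sum_z\kappa_y(z)\rho(y,z),$$
indexed by $y\ne y'$ in $V$ and by $y\in V_r$ respectively. They are continuous and convex, because $(a,b)\mapsto(\sqrt a-\sqrt b)^2$ is convex. We must bound their maximum at some $\kappa$. By the minimax theorem \cite{Sio}, it is enough to find, for each probability vector $\alpha$ on the index set, a kernel $\kappa$ with
\begin{equation}\label{MM}
\sum_{y\ne y'}\alpha_{y,y'}G_{y,y'}(\kappa)+\sum_{y\in V_r}\alpha_yG_y(\kappa)\le C.
\end{equation}

Given $\alpha$, set $w(y,y):=0$ and
$$w(y,y'):=\frac{\alpha_{y,y'}+\alpha_{y',y}}{\rho(y,y')^2},\qquad y\ne y'.$$
Then $\la\rho^2\ra\le1$. Take a probability measure on $V_r$ dominating $(\alpha_y)$, and mix it with a sufficiently small amount of the uniform measure on $V$. This gives a strictly positive probability measure $\pi$ such that $2\pi(y)\ge\alpha_y$ on $V_r$ and $\pi(\rho(\cdot,N)^p)\le2r^p$. Let $m(y)$ be a point of $N$ nearest to $y$. In the notation of Section 3,
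\begin{equation}\label{YZ}
\E\,\rho(Y_0,Z_0)^p\le2r^p.
\end{equation}

(b) Put $D(t):=r^{-1}(\E\,\rho(Z_0,Z_t)^p)^{1/p}$. For $z,x\in N$, let $j=j(z,x)$ be the least positive integer with $\rho(z,x)\le jr$, and set
$$q(z|x):=\frac{2^{-j}}{|N\cap B(x,jr)|}.$$
Then $\sum_zq(z|x)\le1$. Since $Z_t$ is a function of $Y_t$, Gibbs' inequality and \eqref{GRO} give
\begin{equation}\label{HD}
H(t)\le-\E\log q(Z_0|Z_t)\le(K+\log2)\,\E\,j(Z_0,Z_t)\le2K\big(1+D(t)\big).
\end{equation}
Let $t_0:=r^2K^{1-2/p}$. For $0<t\le t_0$, Theorem \ref{DIS}, \eqref{YZ} and \eqref{HD} imply
$$D(t)^p\le C+C\big(1+D(t)\big)^{1-\frac p2}.$$
As $D(t)<\infty$ and $1-p/2<p$, we conclude that
\begin{equation}\label{BD}
D(t)\le C,\qquad H(t)\le CK,\qquad0<t\le t_0.
\end{equation}

(c) Define
$$\kappa_y(z):=\frac1{t_0}\int_0^{t_0}g_z(s)(y)\,\dd s.$$
By convexity, Lemma \ref{ENT}(2) and \eqref{BD},
$$\sum_{y\ne y'}\alpha_{y,y'}G_{y,y'}(\kappa)\le\frac{r^2}{K^{2/p}t_0}\int_0^{t_0}\Big\la\sum_z\big|\delta\sqrt{g_z(s)}\big|^2\Big\ra\,\dd s\le\frac{H(t_0)}{4K}\le C.$$
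By \eqref{YZ}, \eqref{BD} and the triangle inequality,
$$\sum_{y\in V_r}\alpha_yG_y(\kappa)\le\frac2{rt_0}\int_0^{t_0}\E\,\rho(Y_0,Z_s)\,\dd s\le C.$$
Thus \eqref{MM} holds.
\end{proof}

\section{Embeddings, partitions and extensions}

We can now prove the main result.

\begin{thm}\label{MAIN}
Let $1<p<2$ and $d\ge1$. There is a constant $C=C(p,d)$ such that the following hold for every set $X\subset\Pp$ with $n\ge2$ points.
\begin{enumerate}
\item[$(1)$] $c_2(X)\le C(\log n)^{1/p}$.
\item[$(2)$] For every $\Delta>0$ there is a random partition of $X$ into sets of diameter at most $\Delta$ such that
$$\PP(\mu\text{ and }\nu\text{ are separated})\le C(\log n)^{\frac1p}\,\frac{\W_p(\mu,\nu)}\Delta,\qquad\mu,\nu\in X.$$
\item[$(3)$] Every $1$-Lipschitz map from $X$ into a Banach space extends to a $C(\log n)^{1/p}$-Lipschitz map on $\Pp$.
\end{enumerate}
Moreover, if $d\ge3$, then the order $(\log n)^{1/p}$ in $(1)$ and $(2)$ is optimal. In particular, \eqref{RES} holds.
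\end{thm}

For (2) and (3) we need the following consequence of Theorem \ref{KER}. Its proof uses the rounding procedure of Kleinberg and Tardos \cite{KT}.

\begin{lem}\label{RND}
Let $V$ be as in Section 4, let $N\subset V$ have $n\ge2$ points, and let $r>0$. There is a random map $\Pi_r$ from $V_r=\{y:\rho(y,N)\le r\}$ to $N$ such that, for $y,y'\in V_r$,
$$\rho(y,\Pi_ry)\le3C_0r,\qquad\PP(\Pi_ry\ne\Pi_ry')\le C(\log n)^{\frac1p}\,\frac{\rho(y,y')}r.$$
\end{lem}

\begin{proof}
Condition \eqref{GRO} holds with $K=2\log n$. Let $\kappa$ be given by Theorem \ref{KER}, and set
$$\kappa'_y(z):=\kappa_y(z)\min\Big\{1,\Big(3-\frac{\rho(y,z)}{C_0r}\Big)^+\Big\}.$$
By \eqref{K2} and Markov's inequality, $\sum_z\kappa'_y(z)\ge\frac12$ for $y\in V_r$. By \eqref{K1},
$$\|\kappa'_y-\kappa'_{y'}\|_1\le2\big\|\sqrt{\kappa_y}-\sqrt{\kappa_{y'}}\big\|+\frac{\rho(y,y')}{C_0r}\le CK^{\frac1p}\,\frac{\rho(y,y')}r.$$
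Let $(z_i,U_i)_{i\ge1}$ be independent and uniform on $N\times[0,1]$. Put $\Pi_ry:=z_i$ for the first $i$ with $U_i<\kappa'_y(z_i)$. The first bound is immediate. The indices chosen for $y$ and $y'$ differ with probability
$$\frac{\|\kappa'_y-\kappa'_{y'}\|_1}{\sum_z\max\{\kappa'_y(z),\kappa'_{y'}(z)\}}\le2\|\kappa'_y-\kappa'_{y'}\|_1,$$
which gives the second bound.
\end{proof}

\begin{proof}[Proof of Theorem \ref{MAIN}]
Since $\Pf$ is dense in $\Pp$, every finite subset of $\Pp$ embeds into $\Pf$ with distortion at most $2$. So the finite sets considered below may be assumed to lie in $\Pf$.

(1) Let $V=X$. For $r>0$ and $y\in V$, define
$$\gamma_r(y):=\sup_{u\ge1}\frac1u\log\frac{|B(y,3ur)|}{|B(y,r/4)|},\qquad\gamma^*_r(y):=\sup_{u\ge1}\frac1u\log\frac{|B(y,4ur)|}{|B(y,r/8)|}.$$
By the triangle inequality,
\begin{equation}\label{GS}
\gamma_r(x)\le\gamma_r^*(y)\qquad\text{if }\rho(x,y)\le r/8.
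\end{equation}
Considering $u\in[2^j,2^{j+1})$ and telescoping in $k$, we obtain
\begin{equation}\label{TEL}
\begin{split}
\sum_{k\in\Z}\gamma^*_{2^k}(y)&\le\sum_{j\ge0}2^{-j}\sum_{k\in\Z}\log\frac{|B(y,2^{k+j+3})|}{|B(y,2^{k-3})|}\\
&=\sum_{j\ge0}2^{-j}(j+6)\log n=14\log n.
\end{split}
\end{equation}

\emph{Construction.} Let $\Lambda:=33C_0$. For $k\in\Z$ and integers $i\ge0$, put $r=2^k$ and
$$S_{k,i}:=\{x\in V:\ 2^{i-1}<\Lambda\gamma_r(x)\le2^i\}.$$
By \eqref{GS} and \eqref{TEL}, only finitely many of these sets are nonempty. For each nonempty one, let $N$ be a maximal subset of $S_{k,i}$ with pairwise distances larger than $r/2$.

We check \eqref{GRO}. Given $z\in N$ and $u\ge1$, let $z^*$ minimize $|B(\cdot,r/4)|$ over $N\cap B(z,ur)$. The balls $B(z',r/4)$, for $z'\in N\cap B(z,ur)$, are disjoint and contained in $B(z^*,3ur)$. Hence
$$\log|N\cap B(z,ur)|\le u\gamma_r(z^*)\le2^iu.$$
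Let $\kappa$ be the kernel given by Theorem \ref{KER} with $K=2^i$, and define
$$\Xi_{k,i}(y):=\big(r-8\rho(y,S_{k,i})\big)^+\sqrt{\kappa_y},\qquad\Xi:=\bigoplus_{k,i}\Xi_{k,i}.$$

\emph{Upper bound.} By \eqref{K1}, the map $\Xi_{k,i}$ is $9C_02^{i/p}$-Lipschitz. By \eqref{GS}, it vanishes at $y$ unless $2^i<2\Lambda\gamma^*_{2^k}(y)$. We sum the geometric series in $i$, and then use $2/p\ge1$ and \eqref{TEL}:
\begin{align*}
\|\Xi(y)-\Xi(y')\|^2&\le C\rho(y,y')^2\sum_{k\in\Z}\Big(\gamma^*_{2^k}(y)^{\frac2p}+\gamma^*_{2^k}(y')^{\frac2p}\Big)\\
&\le C(\log n)^{\frac2p}\rho(y,y')^2.
\end{align*}

\emph{Lower bound.} Given $x\ne y$, choose $r=2^k$ with $\Lambda r\le\rho(x,y)<2\Lambda r$. By symmetry, assume $|B(x,r/4)|\le|B(y,r/4)|$. These two balls are disjoint and lie in $B(x,3\Lambda r)$. So $\Lambda\gamma_r(x)\ge\log2>\frac12$, and $x\in S_{k,i}$ for some $i\ge0$. With $N$ and $\kappa$ corresponding to $(k,i)$, we have $\Xi_{k,i}(x)=r\sqrt{\kappa_x}$.

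If $\Xi_{k,i}(y)=0$, then $\|\Xi(x)-\Xi(y)\|\ge r$. Otherwise both $x$ and $y$ are within distance $r$ of $N$. The balls $B_x:=B(x,16C_0r)$ and $B(y,16C_0r)$ are disjoint, so \eqref{K2} gives $\kappa_y(B_x)\le\frac1{16}$ and $\kappa_x(N\setminus B_x)\le\frac1{16}$. By the Cauchy--Schwarz inequality,
$$\sum_z\sqrt{\kappa_x(z)\kappa_y(z)}\le\sqrt{\kappa_y(B_x)}+\sqrt{\kappa_x(N\setminus B_x)}\le\frac12.$$
Hence the inner product of $\Xi_{k,i}(x)-\Xi_{k,i}(y)$ with the unit vector $\sqrt{\kappa_x}$ is at least $r/2$. In both cases,
$$\|\Xi(x)-\Xi(y)\|\ge\frac r2\ge\frac{\rho(x,y)}{4\Lambda}.$$
This proves (1).

(2) Apply Lemma \ref{RND} with $V=N=X$ and $r=\Delta/(6C_0)$, and partition $X$ into the fibres of $\Pi_r$.

(3) We follow the scheme of \cite{LN}. Let $N=X$ and let $V\supset N$ be finite. Take the maps $\Pi_{2^k}$, $k\in\Z$, from Lemma \ref{RND}, and an independent random variable $U$ uniform on $[0,1)$. Set $\Pi y:=y$ for $y\in N$, and otherwise
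$$\Pi y:=\Pi_{2^{k(y)}}y,\qquad k(y):=\lceil U+\log_2\rho(y,N)\rceil.$$
Since $\rho(y,N)\le2^{k(y)}\le4\rho(y,N)$, this is well defined and $\rho(y,\Pi y)\le12C_0\rho(y,N)$.

Let $y\ne y'$, $a:=\rho(y,y')$ and $b:=\max\{\rho(y,N),\rho(y',N)\}$. Then
$$\rho(\Pi y,\Pi y')\le a+24C_0b,$$
which is at most $Ca$ if $b\le2a$. If $b>2a$, both distances to $N$ lie in $[b/2,b]$, so $\PP(k(y)\ne k(y'))\le3a/b$. On the event $k(y)=k(y')$ we have $2^{k(y)}\ge b$. Lemma \ref{RND} therefore gives
$$\PP(\Pi y\ne\Pi y')\le C(\log n)^{\frac1p}\,\frac ab.$$
In either case,
$$\E\,\rho(\Pi y,\Pi y')\le C(\log n)^{\frac1p}\rho(y,y').$$
Thus, for a $1$-Lipschitz map $F$ on $N$, the map $y\mapsto\E F(\Pi y)$ is a $C(\log n)^{1/p}$-Lipschitz extension to $V$. The constant is independent of $V$, and the values lie in the compact convex hull of $F(N)$. Tychonoff's theorem then gives an extension to all of $\Pp$ with the same bound.

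\emph{Optimality.} Let $d\ge3$; we may assume that $n$ is large. Take a $3$-regular expander graph $G$ with $n'\in[n/2,n]$ vertices and graph distance $\rho_G$. By \cite[Theorem 1]{ANN}, the $1/p$-snowflake of any finite metric space embeds into the $p$-Wasserstein space over $\R^3$ with distortion arbitrarily close to $1$. After a dilation, we obtain measures $\mu_x\in\Pp$ with
$$\rho_G(x,y)^{\frac1p}\le\W_p(\mu_x,\mu_y)\le2\rho_G(x,y)^{\frac1p},\qquad x,y\in G.$$
A ball of radius $c\log n$ in $G$ contains at most half of the vertices. The spectral gap gives, for every $\Xi:G\to\ell^2$,
$$\frac1{n'^2}\sum_{x,y}\|\Xi(x)-\Xi(y)\|^2\le C\max_{x\sim y}\|\Xi(x)-\Xi(y)\|^2.$$
As in \cite{LLR}, these facts imply $c_2(\{\mu_x\})\ge c(\log n)^{1/p}$.

For (2), take $\Delta=(c\log n)^{1/p}$ with $c$ small. Every set of diameter at most $\Delta$ then contains at most half of the vertices. By edge expansion, each partition into such sets separates a fixed proportion of the edges. So in any random partition of this kind, some pair at distance at most $2$ is separated with probability bounded below. This shows that the order in (2) is optimal.
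\end{proof}

\noindent{\bf Remark 5.1.} (1) For every fixed $q\in[1,\infty)$, \eqref{RES} remains true when Hilbert space is replaced by $L^q$. The upper bound holds because $\ell^2$ is isometric to a subspace of $L^q$. The lower bound follows as above from the $L^q$ Poincar\'e inequality for expanders \cite{Mat}.

(2) A closed connected Riemannian manifold admits a bi-Lipschitz embedding into some $\R^d$. So Theorem \ref{MAIN} holds for the $p$-Wasserstein space over such a manifold, with constants depending on it. Optimality persists in dimension at least $3$, since the measures $\mu_x$ can be taken finitely supported and rescaled into a chart.

(3) The constant in our proof depends on $d$, and it diverges as $p\downarrow1$ or $p\uparrow2$ because of Proposition \ref{INT}(2). We do not know whether it can be taken independent of $d$. We make no claim of optimality for $d=2$, nor for the extension bound in Theorem \ref{MAIN}(3).

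\begin{thebibliography}{99}

\bibitem{ANN} A. Andoni, A. Naor, O. Neiman, \emph{Snowflake universality of Wasserstein spaces}, Ann. Sci. \'Ec. Norm. Sup\'er. 51 (2018), 657--700.

\bibitem{ALN} S. Arora, J. R. Lee, A. Naor, \emph{Euclidean distortion and the sparsest cut}, J. Amer. Math. Soc. 21 (2008), 1--21.

\bibitem{Ball} K. Ball, \emph{Markov chains, Riesz transforms and Lipschitz maps}, Geom. Funct. Anal. 2 (1992), 137--172.

\bibitem{Bar} Y. Bartal, \emph{Probabilistic approximation of metric spaces and its algorithmic applications}, Proc. 37th FOCS (1996), 184--193.

\bibitem{BDKY} I. Benjamini, H. Duminil-Copin, G. Kozma, A. Yadin, \emph{Disorder, entropy and harmonic functions}, Ann. Probab. 43 (2015), 2332--2373.

\bibitem{Bou} J. Bourgain, \emph{On Lipschitz embedding of finite metric spaces in Hilbert space}, Israel J. Math. 52 (1985), 46--52.

\bibitem{Car} T. K. Carne, \emph{A transmutation formula for Markov chains}, Bull. Sci. Math. 109 (1985), 399--405.

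\bibitem{CNR} A. Chang, A. Naor, K. Ren, \emph{Random zero sets with local growth guarantees}, arXiv:2410.21931.

\bibitem{EK} A. Erschler, A. Karlsson, \emph{Homomorphisms to $\R$ constructed from random walks}, Ann. Inst. Fourier 60 (2010), 2095--2113.

\bibitem{KT} J. Kleinberg, \'E. Tardos, \emph{Approximation algorithms for classification problems with pairwise relationships: metric labeling and Markov random fields}, J. ACM 49 (2002), 616--639.

\bibitem{KLMN} R. Krauthgamer, J. R. Lee, M. Mendel, A. Naor, \emph{Measured descent: a new embedding method for finite metrics}, Geom. Funct. Anal. 15 (2005), 839--858.

\bibitem{LN} J. R. Lee, A. Naor, \emph{Extending Lipschitz functions via random metric partitions}, Invent. Math. 160 (2005), 59--95.

\bibitem{LM} C. Letrouit, Q. M\'erigot, \emph{Embedding large subsets of Wasserstein spaces into Banach spaces}, arXiv:2610.12029.

\bibitem{LLR} N. Linial, E. London, Y. Rabinovich, \emph{The geometry of graphs and some of its algorithmic applications}, Combinatorica 15 (1995), 215--245.

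\bibitem{LZ} T. J. Lyons, W. Zheng, \emph{A crossing estimate for the canonical process on a Dirichlet space and a tightness result}, Ast\'erisque 157--158 (1988), 249--271.

\bibitem{MP} M. B. Marcus, G. Pisier, \emph{Characterizations of almost surely continuous $p$-stable random Fourier series and strongly stationary processes}, Acta Math. 152 (1984), 245--301.

\bibitem{Mat} J. Matou\v sek, \emph{On embedding expanders into $\ell_p$ spaces}, Israel J. Math. 102 (1997), 189--197.

\bibitem{Nao} A. Naor, \emph{Comparison of metric spectral gaps}, Anal. Geom. Metr. Spaces 2 (2014), 1--52.

\bibitem{NPSS} A. Naor, Y. Peres, O. Schramm, S. Sheffield, \emph{Markov chains in smooth Banach spaces and Gromov-hyperbolic metric spaces}, Duke Math. J. 134 (2006), 165--197.

\bibitem{NR} A. Naor, K. Ren, \emph{Euclidean embedding, randomized clustering, and Lipschitz extension for finite and doubling subsets of $L_p$ when $p>2$}, Ars Inven. Anal. (2026), Paper No. 2, 60 pp.

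\bibitem{RW} P. Ren, F.-Y. Wang, \emph{Ornstein--Uhlenbeck type processes on Wasserstein spaces}, Stochastic Process. Appl. 172 (2024), 104339.

\bibitem{Sio} M. Sion, \emph{On general minimax theorems}, Pacific J. Math. 8 (1958), 171--176.

\bibitem{Var} N. Th. Varopoulos, \emph{Long range estimates for Markov chains}, Bull. Sci. Math. 109 (1985), 225--252.

\bibitem{Vil} C. Villani, \emph{Topics in Optimal Transportation}, Amer. Math. Soc., 2003.

\bibitem{Zol} V. Zolotov, \emph{Markov type constants, flat tori and Wasserstein spaces}, Geom. Dedicata 195 (2018), 249--263.

\end{thebibliography}
\end{document}
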